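\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{paralist}
\usepackage[unicode]{hyperref}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\newcommand{\ortho}[1]{\textsc{OrthoSEFE}-$#1$\xspace}
\newcommand{\naesat}{\textsc{Nae3Sat}\xspace}
\newcommand{\pnaesat}{\textsc{Planar Nae3Sat}\xspace}

\begin{document}

\title{Simultaneous Orthogonal Planarity,\\ One Cycle at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \ortho{2} problem asks whether two graphs of maximum degree~4 on a common
vertex set have planar orthogonal drawings that agree on all vertices and all
shared edges. Angelini et al.\ (GD~2016) proved that it is solvable in
polynomial time if the shared graph is biconnected and the union graph has
maximum degree five. We give a short proof of this theorem. It needs no
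SPQR-trees, no chain of gadget reductions, and no earlier result on
simultaneous embeddings. After some vertices are split, each cycle of the
shared graph yields a planar not-all-equal formula, and it suffices to test
these formulas separately for any family of cycles covering the shared graph.

We also show that the degree bound is tight: with degree six the problem is
NP-complete, even if the shared graph is a Hamiltonian cycle.
\end{abstract}

\section{Introduction}\label{se:introduction}

To embed graphs $G_1,\dots,G_k$ on a vertex set $V$ simultaneously is to give
each of them a planar drawing, in such a way that a vertex or an edge looks the
same in all drawings in which it appears.

If edges may be arbitrary curves, the decision problem is known as
\textsc{SEFE}-$k$; see~\cite{bkr-survey} for a survey. It is NP-complete for
$k\ge3$~\cite{gjpss}. For $k=2$, polynomial-time algorithms were found
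\begin{inparaenum}[(i)]
\item when the common edges form a biconnected graph~\cite{adfpr,hjl},
\item when they form a connected graph~\cite{ft}, and
\item very recently, for all instances~\cite{fpr}.
\end{inparaenum}

Angelini et al.~\cite{source} introduced the orthogonal version \ortho{k}, in
which vertices are grid points and edges are paths in the grid. A simultaneous
drawing of this kind is an \emph{OrthoSEFE}. We consider instances
$\langle G_1,G_2\rangle$ consisting of two simple graphs $G_i=(V,E_i)$ of maximum
degree~4. Their \emph{shared graph} is $G_\cap=(V,E_1\cap E_2)$ and their
\emph{union graph} is $G_\cup=(V,E_1\cup E_2)$. An edge that is not shared is
\emph{exclusive}; it is \emph{red} if it belongs to $G_1$ and \emph{blue} if it
belongs to~$G_2$. The main theorem of Angelini et
al.~\cite[Theorem~5 and Corollary~1]{source} states that \ortho{2} is solvable
in polynomial time if $G_\cap$ is biconnected and $G_\cup$ has maximum degree~5.

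Their proof, the only one we are aware of, first uses planar not-all-equal
satisfiability to treat the case where $G_\cap$ is a cycle and $G_1$ is
outerplanar with maximum degree~3. Two gadget reductions extend this to the
other instances on a cycle. Three more reductions extend it to biconnected
shared graphs; these rely on SPQR-trees and on structural results from the
\textsc{SEFE} algorithms in~\cite{adfpr,bkr}.

{\bf Contributions and Outline.} We give a simpler proof of the full theorem,
based on two observations. Section~\ref{se:preliminaries} fixes the notation. In
Section~\ref{se:cycle} we consider any cycle $C$ of $G_\cap$. The constraints
along $C$ form a formula that is planar from the outset: draw the variables of
$G_1$ inside $C$, those of $G_2$ outside $C$, and the clauses on~$C$. In
Section~\ref{se:biconnected} we show that repairing two embeddings along one
cycle does not harm a connected part that was repaired before and meets this
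cycle. Hence cycles can be tested independently. The only change we make to the
input is to split some vertices in two.

Section~\ref{se:hardness} is not needed for this proof. It shows that \ortho{2}
is NP-complete when $G_\cap$ is a cycle, a case left open in~\cite{source},
where hardness requires a third graph or additional isolated vertices. The
Turing reduction from biconnected shared graphs to
cycles~\cite[Theorem~6]{source} follows as a corollary.
Section~\ref{se:conclusions} lists open questions.

Several ingredients come from earlier work. From~\cite{source} we take the
combinatorial description of OrthoSEFEs (Lemma~\ref{le:characterization}, which
we reprove), the use of \pnaesat with one variable per component of an overlap
graph, and the idea of moving exclusive edges off vertices with three shared
edges. Bridges and their overlaps are classical tools of planarity
testing~\cite{ap,bm}. The links between parallel paths in
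Lemma~\ref{le:split} are a special case of those in~\cite{adfpr,bkr}.

\section{Preliminaries}\label{se:preliminaries}

In \naesat we are given clauses of three literals each, and a clause is
\emph{satisfied} if its literals do not all have the same value. Deciding
whether all clauses can be satisfied is NP-complete~\cite{schaefer}. If the
incidence graph of variables and clauses is planar, the problem is called
\pnaesat and is solvable in polynomial time~\cite{moret}. Repeated literals are
allowed. (Replace each clause by a triangle with one corner per literal. Join
the corner to its variable by a path of length one if the literal is negative,
and of length two otherwise. The formula is satisfiable if and only if some cut
of this planar graph contains all edges but one per triangle, and a maximum cut
of a planar graph can be found in polynomial time~\cite{hadlock}.)

\paragraph{\bf Embedding Constraints.}
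From now on $G_\cap$ is biconnected and has at least three vertices. Then $G_1$
and $G_2$ are biconnected as well. A planar embedding is given by the
\emph{rotation}, i.e., the clockwise order of the edges, at each vertex. Given
planar embeddings of $G_1$ and $G_2$, we call a vertex $v$ \emph{good} if the
following hold.
\begin{enumerate}[(G1)]
\item The shared edges at $v$ have the same cyclic order in both embeddings. We
  call the gaps between consecutive shared edges the \emph{angles} at $v$.
\item For $i=1,2$, if $v$ has degree~4 in $G_i$, then each exclusive edge of the
  other graph at $v$ lies in an angle that contains an exclusive edge of $G_i$.
\end{enumerate}
A \emph{solution} is a pair of planar embeddings in which every vertex is good.

\begin{lemma}[cf.~\cite{source}]\label{le:characterization}
An instance has an OrthoSEFE if and only if it has a solution.
\end{lemma}

\begin{proof}
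Call the four grid directions at a vertex its \emph{ports}. An OrthoSEFE clearly
satisfies (G1). If $G_i$ occupies all ports of $v$, then an exclusive edge of the
other graph at $v$ uses the port of an exclusive edge of $G_i$, which gives (G2).

Given a solution, we assign ports to the edges at each vertex $v$, respecting
both rotations. If $v$ has degree~4 in some $G_i$, its edges in $G_i$ get the four
ports in order. By (G2), applied to both graphs, no angle contains more
exclusive edges of the other graph than of $G_i$, so these edges can reuse the
ports. Otherwise, either $v$ has no exclusive edge, or it has two shared edges
and at most one exclusive edge per graph; in the latter case we give opposite
ports to the shared edges, leaving a port in each angle.

Draw $G_\cap$ in its common embedding, with polygonal edges that use their
ports, and replace slanted segments by fine staircases. The exclusive edges of
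$G_i$ are non-crossing chords of the faces, and their ports point into these
faces in the correct order. So they can be added in the same way, separately for
$i=1,2$. Choose all coordinates rational and scale.
\end{proof}

A vertex is \emph{crowded} if it has four shared edges, or three shared edges, a
red edge, and a blue edge. In the second case we count the red and the blue edge
as one edge at this vertex. A crowded vertex is thus good if and only if its
four edges have the same cyclic order in both embeddings.

Lemma~\ref{le:split} will eliminate crowded vertices. For this purpose we allow
an instance to have \emph{marked} vertices. A marked vertex has two shared edges,
one red edge, and one blue edge, and it counts as good only if the last two lie
in the same angle. Note that any good vertex, marked or not, stays good when
both of its rotations are reversed.

\paragraph{\bf Bridges.}
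Let $C$ be a cycle of $G_\cap$. A \emph{bridge} of $C$ in $G_i$ is a chord of $C$
in $G_i$, or a component of $G_i-V(C)$ together with the edges joining it to~$C$.
Its vertices on $C$, of which there are at least two, are its
\emph{attachments}. Two bridges of the same graph \emph{overlap} unless there are
distinct vertices $u,w$ of $C$ such that one $u$--$w$ path of $C$ contains all
attachments of the first bridge and the other path contains all attachments of
the second. We use the textbook fact that, in a plane graph, bridges on the same
side of a cycle do not overlap~\cite[Section~10.4]{bm}.

Draw $C$ as a circle. The \emph{star} of a bridge consists of the segments
joining its attachments to their centroid. If several bridges have just two
attachments, and the same two, we bend their stars slightly apart.

\begin{lemma}\label{le:stars}
Two bridges of $G_i$ overlap if and only if their stars meet inside the circle.
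\end{lemma}

\begin{proof}
If the stars do not meet there, they form a plane graph with the circle, and the
above fact shows that there is no overlap. Conversely, let $u,w$ witness that
the bridges do not overlap. Apart from $u$ and $w$, each star lies strictly on
its own side of the line $uw$, unless it is the segment $uw$. If both stars are
this segment, they have been bent apart.
\end{proof}

\section{Testing a Shared Cycle}\label{se:cycle}

In this section we consider an instance without crowded vertices and a directed
cycle $C$ of $G_\cap$. We describe the constraints along $C$ and show how to test
them (Lemma~\ref{le:cycle}).

A \emph{side assignment} $\sigma$ gives each bridge of $C$ in $G_1$ and each
bridge of $C$ in $G_2$ a side, $0$ for left or $1$ for right. We write
$\sigma_i(e)$ for the side of the bridge of $G_i$ that contains the edge $e$. The
assignment is \emph{valid} if it satisfies the following constraints.

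\smallskip\noindent
\emph{Planarity Constraints.} Overlapping bridges have different sides.

\smallskip\noindent
\emph{Vertex Constraints.} For each vertex $v$ of $C$:
\begin{enumerate}[(a)]
\item if $v$ has a shared edge $g$ not on $C$, then $\sigma_1(g)=\sigma_2(g)$;
\item if $v$ is marked, with red edge $e$ and blue edge $f$, then
  $\sigma_1(e)=\sigma_2(f)$;
\item if $v$ has exclusive edges $e\ne e'$ of $G_i$, then
  $\sigma_j(f)\in\{\sigma_i(e),\sigma_i(e')\}$ for each exclusive edge $f$ of the
  other graph $G_j$ at $v$.
\end{enumerate}

A pair of planar embeddings induces a side assignment that satisfies the
planarity constraints. Moreover,
\begin{equation}\label{eq:good}
  \text{a vertex of $C$ is good if and only if its vertex constraints hold.}
\end{equation}
Indeed, if $v$ has three shared edges, then it has at most one exclusive edge,
so (G2) is void and (G1) is~(a). If $v$ has two shared edges, then (G1) is void
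and the angles at $v$ are the two sides of $C$, which gives (b) and~(c).

\begin{lemma}\label{le:cycle}
If no vertex is crowded and $G_\cup$ has maximum degree at most~$5$, one can test
in polynomial time whether $C$ has a valid side assignment.
\end{lemma}

\begin{proof}
The \emph{overlap graph} of $G_i$ has the bridges of $C$ in $G_i$ as vertices and
the overlapping pairs as edges. We reject if one of the two overlap graphs is
not bipartite. Otherwise, each component $K$ of either graph has exactly two
assignments satisfying the planarity constraints, and we let a variable $x_K$
choose between them. The side of each bridge in $K$ is then one of the literals
$x_K$ and $\neg x_K$.

Constraint (c) is the not-all-equal clause
$(\sigma_i(e),\sigma_i(e'),\neg\sigma_j(f))$, and an equation $p=q$ as in (a) or
(b) is the clause $(p,p,\neg q)$. By the degree bound, each vertex of $C$
contributes at most one clause.

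It remains to see that this formula is planar. Take $C$ as the equator of a
sphere. Draw the stars of $G_1$ in the northern hemisphere and those of $G_2$ in
the southern one, and turn crossings into vertices. By Lemma~\ref{le:stars}, the
stars of each component $K$, without their attachments, form a connected
subgraph, and these subgraphs are pairwise disjoint. Contract each of them to a
vertex $x_K$, and let each vertex of $C$ stand for its clause, if it has one. The
resulting planar graph contains the incidence graph of the formula. So we have
an instance of \pnaesat.
\end{proof}

\section{Shared Graph is Biconnected}\label{se:biconnected}

We now show that cycles can be tested independently (Lemma~\ref{le:cover}) and
that crowded vertices can be removed (Lemma~\ref{le:split}). Together with
Lemma~\ref{le:cycle}, this proves the main result (Theorem~\ref{th:main}).

\begin{lemma}\label{le:cover}
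Suppose that no vertex is crowded, and let $\mathcal C$ be a family of cycles
whose union is $G_\cap$. There is a solution if and only if $G_1$ and $G_2$ are
planar and each cycle in $\mathcal C$ has a valid side assignment.
\end{lemma}

\begin{proof}
Necessity follows from~\eqref{eq:good}. For sufficiency, start with arbitrary
planar embeddings of $G_1$ and $G_2$. Process the cycles in an order in which
each one but the first meets an earlier one. The union $S$ of the processed
cycles is then connected, and we maintain that all its vertices are good.

Let $C$ be the next cycle and $\sigma$ a valid side assignment for it. In each
embedding, \emph{flip} the bridges that are not on the side prescribed by
$\sigma$. To do so, take $C$ as the equator and draw the star of each bridge in
its prescribed hemisphere. By Lemma~\ref{le:stars}, these stars meet only at
attachments. Thicken each star to a disk and copy the old drawing of its bridge
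into that disk, mirrored if the bridge changes sides. This gives a planar
embedding. The rotation at a vertex off $C$ is reversed if its bridge is flipped,
and is unchanged otherwise.

By~\eqref{eq:good}, all vertices of $C$ are now good. Let $v$ be a vertex of $S$
not on $C$. Follow a path in $S$ from $v$ until it first reaches $C$, say at the
vertex $u$ through the edge $g$. As the path is shared, $v$ lies in the bridge
containing $g$ both in $G_1$ and in $G_2$. These two bridges were on the same side
before the step, because $u$ was good, and they are on the same side after it,
by~(a). So both are flipped or neither is. Hence both rotations at $v$ are
reversed or both are unchanged, and $v$ stays good.
\end{proof}

\begin{lemma}\label{le:split}
Any instance can be transformed in polynomial time into one without crowded
vertices that has a solution if and only if the original one does. The shared
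graph stays biconnected and the maximum degree of the union graph does not
increase.
\end{lemma}

\begin{proof}
Let $v$ be crowded. Call a pair of its four edges \emph{safe} if the two are
consecutive around $v$ in some solution, or if there is no solution. Given a safe
pair, replace $v$ by a new shared edge $v'v''$, attaching the pair to $v'$ and the
other two edges to $v''$. If one of $v',v''$ receives a red and a blue edge, mark
it. A solution in which the pair is consecutive expands to a solution of the new
instance, and contracting $v'v''$ gives the converse. Each of $v',v''$ inherits a
shared edge, so the shared graph stays biconnected, and neither is crowded. Thus
it suffices to find a safe pair.

Two cycles of $G_i$ that have only $v$ in common cannot cross at $v$ in a planar
embedding, so the two edges of either cycle at $v$ form a safe pair. We search for
such cycles. A spanning tree of $G_\cap-v$ yields three internally disjoint shared
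paths $P_1,P_2,P_3$ from $v$ to some vertex $w$. Let $vx$ be a fourth edge at $v$.
If $v$ has a red and a blue edge, their other ends differ, and we choose one with
$x\ne w$. Continue from $x$ in $G_\cap-v$ until first reaching
$P_1\cup P_2\cup P_3$, and call the resulting path from $v$ the path $P_4$. If it
ends at an inner vertex of $P_1$, say, then the cycle in $P_1\cup P_4$ and the
cycle $P_2\cup P_3$ are as desired. So let $P_4$ end at $w$.

A \emph{link} is a path between two of $P_1,\dots,P_4$ in $G_i-\{v,w\}$, for a
graph $G_i$ that contains $P_4$. A shortest link forms a cycle with the initial
parts of the two paths it joins, and this cycle meets the union of the other two
paths only in $v$. So suppose that there is no link.

Since $w$ is not a cutvertex of $G_\cap$, every component of $G_\cap-\{v,w\}$ is
joined to $v$ by a shared edge. If $vx$ were exclusive, the component of $x$ would
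therefore link $P_4$ to one of $P_1,P_2,P_3$. Hence all four paths are shared, and
$v$ and $w$ have no further edges. Each component meets exactly one $P_j$, and no
exclusive edge joins two components, as there is no link. Thus $G_\cup$ consists
of four pieces, one for each $P_j$, that meet only in $v$ and $w$. In a solution,
we may put these pieces in any cyclic order, the same in both embeddings. This
changes only the rotations at $v$ and $w$, and both vertices stay good. So every
pair is safe.
\end{proof}

\begin{theorem}[Angelini et al.~\cite{source}]\label{th:main}
There is a polynomial-time algorithm for \ortho{2} on instances with a
biconnected shared graph and a union graph of maximum degree at most~$5$.
\end{theorem}

\begin{proof}
Remove the crowded vertices by Lemma~\ref{le:split}, and test both resulting
graphs for planarity~\cite{ht}. For each shared edge, choose any shared cycle
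through it and test this cycle by Lemma~\ref{le:cycle}. By
Lemmas~\ref{le:characterization} and~\ref{le:cover}, the input has an OrthoSEFE
if and only if all tests succeed.
\end{proof}

\section{Hardness Results}\label{se:hardness}

With a biconnected shared graph, the union graph has maximum degree at most~6.
We show that this one remaining value makes the problem hard
(Theorem~\ref{th:hardness}). At a vertex with red edges on sides $a,b$ and blue
edges on sides $c,d$, constraint~(c) says that $\{a,b\}=\{c,d\}$ as sets. Two such
equations let one truth value pass another. This is in line with the
classification of planar Boolean constraint problems~\cite{dk,kkr}, which
suggested the construction; our proof is direct.

Consider a sequence of equations $\{a_t,b_t\}=\{c_t,d_t\}$, $t=1,\dots,m$, where
$a_t,b_t$ are literals of \emph{red} Boolean variables and $c_t,d_t$ are literals
of \emph{blue} ones. Its \emph{red word} is $a_1b_1\cdots a_mb_m$ and its
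\emph{blue word} is $c_1d_1\cdots c_md_m$. The sequence is \emph{non-crossing} if
in neither word two distinct variables occur, with any signs, in the pattern
$x\cdots y\cdots x\cdots y$.

\begin{lemma}\label{le:realize}
Satisfiability of non-crossing sequences reduces in polynomial time to \ortho{2}
with a cycle as shared graph.
\end{lemma}

\begin{proof}
Place vertices $v_1,\dots,v_m$ in this order on a circle. For each of the four
literals of equation $t$, insert a block of five new vertices $p_1,\dots,p_5$ near
$v_t$, numbered away from $v_t$. The order along the circle is: the blocks of $c_t$
and $a_t$, then $v_t$, then the blocks of $b_t$ and $d_t$. The circle is the shared
cycle. For each block, add the chords $v_tp_3$ and $p_2p_5$ in the color of its
literal. If the literal is positive, its \emph{terminal} is $p_1$ and its
\emph{cover} is $v_tp_3$. If it is negative, its terminal is $p_4$ and its cover is
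$p_2p_5$. Finally, join the terminals of any two successive occurrences of a
variable by a chord in the color of this variable. Both graphs have maximum
degree~4.

The two chords of a block overlap, and a chord between two terminals overlaps
their two covers. There are no other overlaps within a color, since the sequence
is non-crossing. So the chords of each variable $x$ form a component of an overlap
graph, and this component is a tree. In particular, $G_1$ and $G_2$ are planar.
The planarity constraints put all covers of $x$ on one side, which can be chosen
freely and which we take as the value of $x$. The side of each chord $v_tp_3$ is
then the value of its literal. Vertex constraints arise only at the vertices
$v_t$, and they are the given equations. Now apply
Lemmas~\ref{le:characterization} and~\ref{le:cover}.
\end{proof}

\begin{theorem}\label{th:hardness}
\ortho{2} is NP-complete for biconnected shared graphs, and remains so if the
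shared graph is a cycle.
\end{theorem}

\begin{proof}
A solution is a certificate, by Lemma~\ref{le:characterization}. For hardness, we
turn a \naesat formula $\phi$ into a non-crossing sequence. We keep a red and a
blue stack of variables. Each variable is pushed once, and a literal is appended
to a word only while its variable is on top of the stack of that color. This
excludes the pattern $x\cdots y\cdots x\cdots y$. We use two operations, in which
$x',y',z$ are new variables.

\smallskip\noindent
\emph{Move.} Let $x$ be on top of one stack. Push $x'$ on the other stack, write
the equation $\{x,x\}=\{x',x'\}$, and pop $x$. This moves a value from one stack
to the other.

\smallskip\noindent
\emph{Swap.} Let $x$ be on top of the red stack, directly above $y$. Write
\[
  \{x,y\}=\{y',z\},\qquad \{y,\neg x'\}=\{\neg z,y'\}.
\]
Here each new variable is pushed just before its first occurrence, and $x,y,z$
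are popped just after their last. If $y\ne y'$, the first equation forces $z=y$
and the second forces $\neg z=y$. Hence $y=y'$, and the equations then say exactly
that $x=z=x'$. Moving $y'$ back to the red stack completes an exchange of the two
topmost red values.

\smallskip
For each variable $u$ of $\phi$ in turn, push $u$ on the blue stack and, for each
occurrence $\ell\in\{u,\neg u\}$ of it in $\phi$, push a new red variable $x$ and
write $\{x,x\}=\{\ell,\ell\}$. The red stack now holds the values of all
occurrences of literals in $\phi$. Moves and a swap can exchange any two adjacent
values, so polynomially many operations sort these values by clause.

Then, while the red stack is not empty, let $w,x,y$ be its three topmost
variables, from the top. Move $w$ to a blue variable $w'$ and write
$\{x,y\}=\{\neg w',z\}$ with a new variable $z$, popping each of the four after
its use. Some value of $z$ satisfies this equation if and only if
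$\neg w\in\{x,y\}$, that is, if and only if $w,x,y$ are not all equal. Thus the
sequence is satisfiable if and only if $\phi$ is, and Lemma~\ref{le:realize}
completes the proof.
\end{proof}

\begin{corollary}[Angelini et al.~\cite{source}]
For \ortho{2} there is a polynomial-time Turing reduction from biconnected
shared graphs to cycles under which the maximum degree of the union graph does
not grow.
\end{corollary}

\begin{proof}
If this degree is at most~5, Theorem~\ref{th:main} needs no oracle. If it is~6,
Theorem~\ref{th:hardness} provides an equivalent instance on a cycle, whose
degree cannot exceed~6.
\end{proof}

\section{Conclusions and Future Work}\label{se:conclusions}

For a biconnected shared graph and a union graph of maximum degree~5, \ortho{2}
comes down to splitting vertices, two planarity tests, and one \pnaesat formula
per shared edge. The degree bound is used only to place at most one clause at
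each vertex in Lemma~\ref{le:cycle}, and it cannot be dropped unless
$\mathrm{P}=\mathrm{NP}$. Adding copies of the shared cycle as further input
graphs extends the hardness to \ortho{k} for every $k\ge2$.

We have not considered the number of bends; three per edge suffice when the
shared graph is biconnected~\cite[Theorem~7]{source}. We have also made no
attempt to optimize the running time. Finally, our argument needs a shared cycle
through every shared edge. Does Theorem~\ref{th:main} still hold if the shared
graph is only required to be connected?

\end{document}
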